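\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\StMod}{\operatorname{StMod}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\da}{{\downarrow}}
\newcommand{\gam}{\varGamma}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\Db}{\mathsf{D}^{b}}
\newcommand{\bbZ}{\mathbb{Z}}
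\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Stratification via the diagonal]{Stratification for unipotent finite supergroup schemes via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Benson, Iyengar, Krause and Pevtsova, of the localising subcategories of the stable module category of a unipotent finite supergroup scheme $G$. It rests on finite generation of cohomology and on the fact that the diagonal is subnormal in $G\times G$. Elementary supergroup schemes and $\pi$-points are not needed.
\end{abstract}

\maketitle

\section{Introduction}

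Localising subcategories in modular representation theory are usually classified in two stages. One first finds a family of subgroups that detects projectivity, and then studies the members of the family through explicit presentations of their group algebras. For supergroup schemes both stages are difficult. In this paper we show that, for unipotent supergroup schemes, both can be omitted from the proof of the following result of Benson, Iyengar, Krause and Pevtsova \cite[Theorem~1.1]{BIKP}.

\begin{theorem}
\label{th:main}
Let $k$ be any field of characteristic $p\ge 3$ and $G$ a unipotent finite supergroup scheme over $k$. The assignment
\[
\sfS\longmapsto\bigcup_{M\in\sfS}\supp_G M
\]
is a bijection from the localising subcategories of $\StMod(kG)$ to the subsets of $\Proj H^{*,*}(G,k)$. Its inverse takes $U$ to the subcategory of modules with support in $U$.
\end{theorem}

The conventions are those of \cite{BIKP}. Modules are $\bbZ/2$-graded and of arbitrary dimension, localising subcategories are closed under change of parity, and $\supp_G$ is the support defined by the action of the cohomology ring. Sections~\ref{se:local} and~\ref{se:schemes} recall these notions.

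The classification was established for finite groups in \cite{BIK3}, using Quillen stratification and the Bernstein--Gelfand--Gelfand correspondence, and for finite group schemes in \cite{BIKP18}, using $\pi$-points. The proof of Theorem~\ref{th:main} in \cite{BIKP}, which is the only one we know of, follows the second route. It depends on the detection theorem of \cite{BIKPd}, and thereby on Steenrod operations and the calculations in \cite{BP}. It also depends on the theory of rank varieties for elementary supergroup schemes \cite{BIKPr}, on the schemes of homomorphisms of Drupieski and Kujawa \cite{DK}, and on the Evens norm. None of this is used here. The one deep input that we keep is Drupieski's finite generation theorem \cite{Dr}, which is already needed to define support. Beyond it we use the general formalism of \cite{BIK1,BIK2,Kr} and the Lyndon--Hochschild--Serre spectral sequence.

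Here is the idea. One has to show that two non-zero objects $X$ and $Y$ supported at the same prime are never orthogonal. We take them to be complexes of injective modules, and regard $Z=\Hom_k(X,Y)$ as a complex over $G\times G$. Orthogonality says that $Z$ restricts to zero on the diagonal subgroup. This subgroup is subnormal, and an induction along a subnormal series shows that the support of $Z$ then avoids the diagonal. On the other hand, the K\"unneth formula computes the cohomology of $Z$, and from it one reads off a point of the support on the diagonal.

The ingredients have classical models. Theorem~\ref{th:subgroup} is a version of the subgroup theorem of Avrunin and Scott \cite{AS}, and restriction to the diagonal is the usual way of passing from that theorem to the tensor product formula; see \cite[\S5.7]{Be} and, for infinite dimensional modules, \cite{BCR}. In \cite[\S11]{BIK3} the subgroup theorem is deduced from the classification, whereas we argue in the opposite direction. Lemma~\ref{le:image} is in the spirit of Quillen and Venkov \cite{QV} and Carlson \cite{Ca}. Lemma~\ref{le:power} is a standard spectral sequence argument; compare Evens \cite{Ev} and Wilkerson \cite{Wi}. The orthogonality criterion comes from \cite[Lemma~3.9]{BIK3}, and the use of Noether normalisation in Proposition~\ref{pr:nonvanishing} is related to the passage to closed points in \cite[\S\S7--8]{BIKP18}. What we contribute is the observation that the subgroup theorem has a direct proof for subnormal subgroups, and that this case implies the whole classification.

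Sections~\ref{se:subgroup} and~\ref{se:diagonal} contain the two halves of the argument, and Section~\ref{se:stratification} combines them.

\section{Local cohomology and support}
\label{se:local}

Let $\sfT$ be a triangulated category with coproducts and a compact generator $C$, and set $H^*(X)=\Hom^*_\sfT(C,X)$. Let $R$ be a finitely generated commutative graded algebra over a field, concentrated in even non-negative degrees, that acts on $\sfT$ in the sense of \cite{BIK1}. Elements, ideals, modules and localisations of such rings are always homogeneous. In particular $\Spec R$ is the set of homogeneous primes, and $\mcV(\fa)$ is the set of those that contain $\fa$.

A specialisation closed subset $\mcV\subseteq\Spec R$ determines the subcategory of objects $X$ with $H^*(X)_\fq=0$ for all $\fq\notin\mcV$. Localisation with respect to this subcategory gives triangles $\gam_\mcV X\to X\to L_\mcV X\to$. For a prime $\fp$ put
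\[
X_\fp=L_{\{\fq\,\mid\,\fq\not\subseteq\fp\}}X,\qquad
\gam_\fp X=\gam_{\mcV(\fp)}X_\fp,\qquad
\supp_RX=\{\fp\mid\gam_\fp X\ne0\}.
\]
The functors $\gam_\fp$ are exact and preserve coproducts. The Koszul object $\kos Xr$ is the cone of $r\colon X\to\Sigma^{|r|}X$, and $\kos X\fa$ is obtained by iterating this over any finite generating sequence of $\fa$. We need the following general facts.

\begin{enumerate}[\quad\rm(S1)]
\item One has $H^*(X_\fp)\cong H^*(X)_\fp$. The image $\gam_\fp\sfT$ of $\gam_\fp$ is the localising subcategory of objects $X$ for which $H^*(X)$ is $\fp$-local and $\fp$-torsion \cite[4.7, 4.10]{BIK1}.
\item Only the zero object has empty support. One has $\supp_R\gam_\mcV X=\mcV\cap\supp_RX$ and $\supp_RL_\mcV X=(\supp_RX)\setminus\mcV$ \cite[5.2, 5.6]{BIK1}.
\item A power of $\fa$ annihilates $H^*(\kos X\fa)$, and $\supp_R(\kos X\fa)=\mcV(\fa)\cap\supp_RX$; see \cite[5.11]{BIK1} and \cite[2.6]{BIK2}.
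\item If $H^*(X)$ is finitely generated and faithful over $R$, then $\supp_RX=\Spec R$ \cite[5.5]{BIK1}.
\item An object $X$ generates the same localising subcategory as the set of objects $\gam_\fp X$ with $\fp\in\Spec R$ \cite[3.1, 3.4]{BIK2}.
\end{enumerate}

\begin{lemma}
\label{le:support}
Let $X$ be in $\sfT$ and $\fp$ in $\Spec R$.
\begin{enumerate}[\quad\rm(i)]
\item If $H^*(X)_\fp$ is $\fp$-torsion, then $\fp\in\supp_RX$ if and only if $H^*(X)_\fp\ne0$.
\item In general, $\fp\in\supp_RX$ if and only if $H^*(\kos X\fp)_\fp\ne0$.
\item Let $S\to R$ be a homomorphism of rings of the kind above, inducing the map $f\colon\Spec R\to\Spec S$. Then $\supp_SX=f(\supp_RX)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the object $X_\fp$ lies in $\gam_\fp\sfT$ by (S1), so $\gam_\fp X\cong X_\fp$. Part (ii) follows from (i) and (S3). For (iii), a specialisation closed set $\mcV\subseteq\Spec S$ and its preimage $f^{-1}\mcV$ determine the same subcategory of $\sfT$, hence the same functors $\gam$ and $L$. By (S2), for $\fq\in\Spec S$ we get $\supp_R\gam_\fq X=f^{-1}(\fq)\cap\supp_RX$. This set is empty precisely when $\gam_\fq X=0$.
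\end{proof}

\section{Finite supergroup schemes}
\label{se:schemes}

From now on $k$ is a field of characteristic $p\ge3$. A finite supergroup scheme $G$ over $k$ is given by its group algebra $kG$, a finite dimensional cocommutative Hopf superalgebra with dual $k[G]$. Modules are $\bbZ/2$-graded, morphisms preserve parity, and $\Pi$ denotes change of parity. By a \emph{subgroup} $H$ we mean a closed sub-supergroup scheme. The algebra $kG$ is self-injective and is free over $kH$, and if $H$ is normal then $k(G/H)=kG\otimes_{kH}k$; see \cite{Ma} for the foundations.

\emph{Throughout, $G$ is unipotent}, meaning that the augmentation ideal $J$ of $kG$ is nilpotent. This property passes to subgroups, quotients, products and extensions of scalars. The simple modules are $k$ and $\Pi k$, and the injective modules are the free ones.

A subgroup is \emph{subnormal} if it is joined to the ambient group by a finite chain of subgroups, each normal in the next. The following lemma is all the structure theory that we need.

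\begin{lemma}
\label{le:subnormal}
The diagonal subgroup $\Delta$ of $G\times G$ is subnormal.
\end{lemma}

\begin{proof}
For a commutative superalgebra $A$, identify $G(A)$ with the even group-like elements of $A\otimes kG$. For $i\ge1$ set
\[
D_i(A)=\{(g,h)\in G(A)\times G(A)\mid g-h\in A\otimes J^i\}.
\]
This defines a subgroup $D_i$, namely the equaliser of two homomorphisms from $G\times G$ to the units of $kG/J^i$. We have $D_1=G\times G$, and $D_i=\Delta$ for large $i$. If $(g,h)$ and $(g',h')$ are in $D_i(A)$, then
\[
gg'-hh'=g(g'-h')+(g-h)h'\equiv(g'-h')+(g-h)\pmod{A\otimes J^{i+1}}.
\]
So $(g,h)\mapsto g-h$ is a homomorphism from $D_i(A)$ to the additive group of $A\otimes J^i/J^{i+1}$, and its kernel is $D_{i+1}(A)$.
\end{proof}

\subsection*{Cohomology}
The ring $H^{*,*}(G,k)$ is graded by cohomological degree and by parity. Elements of degrees $(m,i)$ and $(n,j)$ commute up to the sign $(-1)^{mn+ij}$. To avoid signs we work with the central subring
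\[
R_G=\bigoplus_{n\ge0}H^{2n,0}(G,k),\qquad\text{and set}\quad V_G=\Spec R_G.
\]
The square of every bihomogeneous class lies in $R_G$. Hence contraction identifies the bihomogeneous primes of $H^{*,*}(G,k)$ with $V_G$, and the two rings give the same notions of local module, torsion module and support. Thus $\Proj H^{*,*}(G,k)=V_G\setminus\{\fm\}$, where $\fm$ is the ideal of elements of positive degree.

Drupieski \cite{Dr} proved that, for a finite supergroup scheme over any field, the algebra $H^{*,*}(G,k)$ is finitely generated, and $H^{*,*}(G,M)$ is a finitely generated module over it when $M$ is finite dimensional. Taking squares of generators, one gets the same statements for $R_G$.

\subsection*{Complexes of injectives}
Let $\sfK(G)$ be the homotopy category of complexes of injective $kG$-modules, and $\Db(G)$ the bounded derived category of finite dimensional modules. Graded $kG$-modules are ordinary modules over the finite dimensional algebra $kG\rtimes\bbZ/2$, so the results of Krause \cite{Kr} apply; see also \cite{BK}. They say the following. If $ik$ is an injective resolution of $k$, then $C=ik\oplus\Pi ik$ is a compact generator of $\sfK(G)$. The group $\Hom^*(C,X)$ is the cohomology of the complex of invariants $X^G$, in both parities; we denote it $H^{*,*}(G,X)$. Tate resolutions identify $\StMod(kG)$ with the subcategory of acyclic complexes.

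Let $X$ be in $\sfK(G)$ and let $B$ be a bounded complex of finite dimensional modules. Then $B\otimes_kX$ is a complex of injectives, and it is contractible if $B$ is acyclic. So there is an exact functor
\[
-\otimes X\colon\Db(G)\longrightarrow\sfK(G).
\]
It takes a class $r\colon k\to\Sigma^nk$ in $R_G$ to a morphism $r_X\colon X\to\Sigma^nX$. This is the canonical action of $R_G$ on $\sfK(G)$. It is compatible with restriction to subgroups and with extension of scalars, and on acyclic complexes it is the canonical action on $\StMod(kG)$. We write $\supp_G$ for the resulting support, and $\Hom^{*,*}(X,Y)$ for $\Hom^*_{\sfK(G)}(X,Y\oplus\Pi Y)$.

\section{The subgroup theorem}
\label{se:subgroup}

For a subgroup $H$ of $G$, restriction in cohomology induces a map $\rho\colon V_H\to V_G$. The goal of this section is the following result.

\begin{theorem}
\label{th:subgroup}
Suppose $k$ is algebraically closed and $H$ is subnormal in $G$. Then $\supp_H(X\da_H)=\rho^{-1}(\supp_GX)$ for every $X$ in $\sfK(G)$.
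\end{theorem}

The statement is transitive, so it is enough to treat a normal subgroup $N$. Set $Q=G/N$. For $Y$ in $\sfK(G)$ there are isomorphisms of complexes
\begin{equation}
\label{eq:shapiro}
(k[Q]\otimes Y)^G\cong\Hom_{kG}(kG\otimes_{kN}k,Y)\cong Y^N,
\end{equation}
where maps of both parities are included. They are natural in $Y$, and therefore $R_G$-linear on cohomology.

We first compute the image of the support under $\rho$, and then show that the support is a union of fibres of $\rho$.

\begin{lemma}
\label{le:image}
Over any field $k$, one has $\rho(\supp_N(X\da_N))=\rho(V_N)\cap\supp_GX$.
\end{lemma}

\begin{proof}
Fix $\fp$ in $\rho(V_N)$ and put $Y=\kos X\fp$. Inflating along $G\to Q$, define
\[
\sfB=\{B\in\Db(Q)\mid H^{*,*}(G,B\otimes Y)_\fp=0\}.
\]
This is a thick subcategory closed under $\Pi$. By Lemma~\ref{le:support}(ii), it contains $k$ if and only if $\fp\notin\supp_GX$. By \eqref{eq:shapiro} and Lemma~\ref{le:support}(ii),\,(iii), it contains $k[Q]$ if and only if $\fp\notin\rho(\supp_N(X\da_N))$. We have to show that these conditions are equivalent. If $k$ is in $\sfB$ then so is $k[Q]$, because its composition factors are $k$ and $\Pi k$.

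Conversely, suppose $k[Q]$ is in $\sfB$. Let $\fn$ be the maximal ideal of $R_Q$, and form $B=\kos k\fn$ in $\Db(Q)$. The $R_Q$-module $H^{*,*}(Q,B)$ is finitely generated and killed by a power of $\fn$, so it is finite dimensional. The $i$th term of a minimal injective resolution of $B$ is a sum of $\dim H^{i,*}(Q,B)$ modules, each equal to $k[Q]$ or $\Pi k[Q]$. Thus the resolution is finite, and $B$ lies in $\sfB$.

Now $B\otimes Y$ is a Koszul object $\kos Y\fb$, where $\fb\subseteq R_G$ is generated by the inflation of $\fn$. This ideal restricts to zero on $N$, so $\fb\subseteq\fp$. Hence $B\otimes Y$ is a Koszul object on $X$ for a generating sequence of $\fp$. As $B$ is in $\sfB$, Lemma~\ref{le:support}(ii) gives $\fp\notin\supp_GX$.
\end{proof}

The finite group $G(k)$ acts on $N$ by conjugation, and hence on $R_N$.

\begin{lemma}
\label{le:power}
If $k$ is algebraically closed, then every $G(k)$-invariant element $x$ of $R_N$ has a power in the image of $R_G$.
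\end{lemma}

\begin{proof}
Conjugation makes $E=H^{*,*}(N,k)$ a $k[G]$-comodule algebra, with coaction $\delta$ say. Modulo its nilradical, $k[G]$ is the algebra of functions on $G(k)$. So $\delta(x)=x\otimes1+\nu$ with $\nu$ nilpotent. Since $x\otimes1$ is central, $\delta(x^{p^n})=x^{p^n}\otimes1$ for large $n$. We may therefore assume that $x$ is invariant under $G$.

Consider the Lyndon--Hochschild--Serre spectral sequence (see \cite[\S3]{BIKPd})
\[
E_2^{s,t}=H^{s,*}(Q,H^{t,*}(N,k))\Longrightarrow H^{s+t,*}(G,k).
\]
As for groups, this is a spectral sequence of graded commutative algebras, with the parity carried along. The images of $R_Q$ and $R_G$ on the two edges consist of permanent cycles, so the differentials are linear over $R_Q\otimes R_G$.

The module $E\cong H^{*,*}(G,k[Q])$ is finitely generated over $R_G$, and $Q$ acts on it $R_G$-linearly. The powers of the augmentation ideal of $kQ$ give a finite filtration of $E$ whose subquotients $E'$ are finitely generated $R_G$-modules with trivial $Q$-action. For these, $H^{*,*}(Q,E')=H^{*,*}(Q,k)\otimes E'$. It follows that $E_2$ is a noetherian module over $R_Q\otimes R_G$. The ascending chain of submodules of boundaries in $E_2$ therefore stabilises, which means that $d_r=0$ for all large $r$.

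If $y\in E_r^{0,*}$ has even degree and even parity, then $d_r(y^p)=py^{p-1}d_r(y)=0$. Starting from $x\in E_2^{0,*}$ and applying this finitely many times, we find that some $x^{p^n}$ lies in $E_\infty^{0,*}$. This is the image of restriction from $G$, and a preimage of the same bidegree lies in $R_G$.
\end{proof}

The next lemma is used again in Section~\ref{se:diagonal}, so we state it separately.

\begin{lemma}
\label{le:fibres}
Let a finite group $\Theta$ act by automorphisms on a unipotent finite supergroup scheme $N$. Let $S\to R_N$ be a homomorphism whose image contains a power of each $\Theta$-invariant element. If $Y\in\sfK(N)$ is isomorphic to all its twists by $\Theta$, then $\supp_NY$ is a union of fibres of $V_N\to\Spec S$.
\end{lemma}

\begin{proof}
Two primes in the same fibre have the same intersection with $R_N^\Theta$. They are therefore conjugate under $\Theta$, by \cite[Ch.~V, \S2.2, Theorem~2]{Bo}. The set $\supp_NY$ is stable under $\Theta$, by transport of structure.
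\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:subgroup}]
We may assume $H=N$ is normal. Multiplication by $g\in G(k)$ is an isomorphism between $X\da_N$ and its twist by $g$. By Lemmas~\ref{le:power} and~\ref{le:fibres}, the support of $X\da_N$ is a union of fibres of $\rho$. Lemma~\ref{le:image} then gives
\[
\supp_N(X\da_N)=\rho^{-1}\rho(\supp_N(X\da_N))=\rho^{-1}(\supp_GX).\qedhere
\]
\end{proof}

\section{The diagonal}
\label{se:diagonal}

In this section $k$ is arbitrary. Write $R=R_G$ and $S=R\otimes_kR$. The K\"unneth isomorphism
\[
H^{*,*}(G\times G,k)\cong H^{*,*}(G,k)\otimes_kH^{*,*}(G,k)
\]
makes $S$ a subring of $R_{G\times G}$, so $S$ acts on $\sfK(G\times G)$. Restriction to $\Delta$ induces the multiplication map $\mu\colon S\to R$. Let $I$ be its kernel.

Fix $X$ and $Y$ in $\sfK(G)$, and let
\[
Z=\Hom_k(X,Y)
\]
be the complex of linear maps of both parities, with the first factor of $G\times G$ acting through $X$ and the second through $Y$. The terms of $Z$ are products of free $k(G\times G)$-modules, so $Z$ is an object of $\sfK(G\times G)$. Its $\Delta$-invariants are the $kG$-linear maps, and hence
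\begin{equation}
\label{eq:diagonal}
H^{*,*}(\Delta,Z)=\Hom^{*,*}(X,Y).
\end{equation}

\begin{proposition}
\label{pr:vanishing}
If $\Hom^{*,*}(X,Y)=0$, then $\mcV(I)\cap\supp_SZ=\varnothing$.
\end{proposition}

\begin{proof}
Let $\theta$ be the involution of $G\times G$ that is the identity on the first factor and is given by $a\mapsto(-1)^{|a|}a$ on the group algebra of the second. The map $y\mapsto(-1)^{|y|}y$ on $Y$ induces an isomorphism between $Z$ and its twist by $\theta$. Moreover $Z\da_\Delta=0$, by \eqref{eq:diagonal}. We show that any object $Z$ of $\sfK(G\times G)$ with these two properties satisfies the conclusion.

By (S2) and (S3), the conclusion is equivalent to $H^{*,*}(G\times G,\kos ZI)=0$. This can be tested after extending scalars, and the two properties survive the extension. So we may assume $k$ is algebraically closed. Consider the maps
\[
V_\Delta\xrightarrow{\ \rho\ }V_{G\times G}\xrightarrow{\ f\ }\Spec S.
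\]
The composite is induced by $\mu$, so its image is $\mcV(I)$. By Lemma~\ref{le:subnormal} and Theorem~\ref{th:subgroup}, the set $\supp_{G\times G}Z$ is disjoint from $\rho(V_\Delta)$. In view of Lemma~\ref{le:support}(iii), it remains to show that this set is a union of fibres of $f$.

The involution $\theta$ multiplies a class $x\otimes y$ by $(-1)^{j}$, where $j$ is the parity of $y$. So its invariants in $R_{G\times G}$ are spanned by the classes $x\otimes y$ with $x\in H^{m,0}(G,k)$, $y\in H^{n,0}(G,k)$ and $m+n$ even. Such a class lies in $S$ if $m$ is even, and has square zero if $m$ is odd. Thus the $p$th power of every invariant lies in $S$, and Lemma~\ref{le:fibres} applies.
\end{proof}

To find a point in the support of $Z$ we compute its cohomology. Put
\[
M=H^{*,*}(G,X)\qquad\text{and}\qquad M'=H^{*,*}(G,Y).
\]
Parity plays no further role in this section, and we treat these as $\bbZ$-graded $R$-modules. Between graded modules, $\Hom$ denotes the graded module of maps of all degrees.

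\begin{lemma}
\label{le:kunneth}
There is an isomorphism of $S$-modules
\[
H^{*,*}(G\times G,Z)\cong\Hom_k(M,M'),
\]
where $r\otimes s$ acts on the right hand side by $\varphi\mapsto s\circ\varphi\circ r$.
\end{lemma}

\begin{proof}
One has $Z^{G\times G}=\Hom_k(X/JX,Y^G)$. As $X$ is a complex of free modules, multiplication by a generator of the one-dimensional socle of $kG$ is an isomorphism $X/JX\cong X^G$, possibly changing parity. Over a field, cohomology commutes with $\Hom_k$. This gives the isomorphism, and it is natural in $X$ and $Y$.

Let $\pi_1,\pi_2\colon G\times G\to G$ be the projections. For $B$ in $\Db(G)$, with dual $B^\vee$, there are natural isomorphisms
\[
\pi_1^*B\otimes Z\cong\Hom_k(B^\vee\otimes X,Y)\qquad\text{and}\qquad
\pi_2^*B\otimes Z\cong\Hom_k(X,B\otimes Y).
\]
For even $n$, the dual of a morphism $r\colon k\to\Sigma^nk$ is $\Sigma^{-n}r$. So $r\otimes1$ acts on $Z$ through $r_X$, and $1\otimes s$ acts through $s_Y$. Naturality now gives $S$-linearity.
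\end{proof}

\begin{proposition}
\label{pr:nonvanishing}
Let $\fp\in V_G$, and suppose that $M$ and $M'$ are non-zero, $\fp$-local, and annihilated by $\fp^n$ for some $n$. Then the prime $\fd=\mu^{-1}(\fp)$ lies in $\supp_SZ$.
\end{proposition}

\begin{proof}
By graded Noether normalisation there is a polynomial subalgebra $P=k[t_1,\dots,t_d]$ of $R$ such that $P\to R/\fp$ is injective and finite. Set
\[
P_i=k[t_1,\dots,t_i]\qquad\text{and}\qquad u_i=1\otimes t_i-t_i\otimes1\in S.
\]
Since $M'$ is $\fp$-local, it is a module over the graded field of fractions $F$ of $P$. Every graded $F$-module is injective and $F$ is flat over $P_i$, so $M'$ is an injective graded $P_i$-module. Apply $\Hom_{P_i}(-,M')$ to the standard exact sequence
\[
0\longrightarrow P_i\otimes_{P_{i-1}}M\xrightarrow{\ t_i\otimes1-1\otimes t_i\ }P_i\otimes_{P_{i-1}}M\longrightarrow M\longrightarrow0.
\]
Ignoring shifts of degree, we obtain an exact sequence of $S$-modules
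\[
0\longrightarrow\Hom_{P_i}(M,M')\longrightarrow\Hom_{P_{i-1}}(M,M')\xrightarrow{\ u_i\ }\Hom_{P_{i-1}}(M,M')\longrightarrow0.
\]
By Lemma~\ref{le:kunneth} and induction on $i$, the cohomology of $\kos Z{(u_1,\dots,u_i)}$ is therefore $\Hom_{P_i}(M,M')$, up to a shift. In particular, $W=\kos Z{(u_1,\dots,u_d)}$ has cohomology
\[
L=\Hom_P(M,M').
\]
We claim that $L_\fd$ is $\fd$-torsion and non-zero.

The action of $S$ on $L$ factors through the ring $\bar S=(R/\fp^n)\otimes_P(R/\fp^n)$, which is finite over $P$. The prime of $\bar S$ defined by $\fd$ lies over the zero ideal of $P$, so it is minimal, by incomparability. Thus a power of $\fd$ annihilates $L_\fd$.

Next, $M$ and $M'$ are non-zero modules over the graded local ring $R_\fp/\fp^nR_\fp$, whose maximal ideal is nilpotent. So the graded residue field is, up to shifts, a quotient of $M$ and a submodule of $M'$. Hence $\Hom_R(M,M')$ is a non-zero $S$-submodule of $L$. On this submodule $S$ acts through $\mu$, so elements outside $\fd$ act invertibly. Therefore $L_\fd\ne0$.

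Lemma~\ref{le:support}(i) gives $\fd\in\supp_SW$, and $\supp_SW\subseteq\supp_SZ$ by (S3).
\end{proof}

\section{Stratification}
\label{se:stratification}

The two propositions of the last section yield the key statement.

\begin{theorem}
\label{th:hom}
Let $\fp\in V_G$. If $X$ and $Y$ are non-zero objects of $\gam_\fp\sfK(G)$, then $\Hom^{*,*}(X,Y)\ne0$.
\end{theorem}

\begin{proof}
Suppose $\Hom^{*,*}(X,Y)=0$. The same then holds for the pair $\kos X\fp$, $\kos Y\fp$, and by (S3) these are again non-zero objects of $\gam_\fp\sfK(G)$. Replacing $X$ and $Y$ by them, we may assume that their cohomology is killed by a power of $\fp$. It is non-zero, and it is $\fp$-local by (S1). Proposition~\ref{pr:nonvanishing} puts $\mu^{-1}(\fp)$ in $\supp_S\Hom_k(X,Y)$. As $\mu^{-1}(\fp)$ contains $I$, this contradicts Proposition~\ref{pr:vanishing}.
\end{proof}

The rest of the proof is the formal argument of \cite[\S3]{BIK3}, which we include for completeness.

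\begin{theorem}
\label{th:kinj}
Support gives a bijection between the localising subcategories of $\sfK(G)$ that are closed under $\Pi$ and the subsets of $V_G$. The inverse takes $U$ to
\[
\sfK_U=\{X\in\sfK(G)\mid\supp_GX\subseteq U\}.
\]
\end{theorem}

\begin{proof}
The subcategory $\sfK_U$ is localising and closed under $\Pi$. For $\fp\in U$ it contains $\gam_\fp(ik)$, whose support is $\{\fp\}$ by (S2) and (S4). So the support of $\sfK_U$ is $U$.

Conversely, let $\sfS$ be localising and closed under $\Pi$, with support $U$, and fix $\fp\in U$. By (S5), $\sfS$ contains a non-zero object $X$ of $\gam_\fp\sfK(G)$. Let $Y$ be any object of $\gam_\fp\sfK(G)$. Bousfield localisation \cite[2.1]{BIK2} provides a triangle $Y'\to Y\to Y''\to$ with $Y'$ in the localising subcategory $\Loc(X\oplus\Pi X)$ and $\Hom^{*,*}(X,Y'')=0$. Both $Y'$ and $Y$ lie in $\gam_\fp\sfK(G)$, hence so does $Y''$. Theorem~\ref{th:hom} forces $Y''=0$, so $Y$ is in $\sfS$. Thus $\sfS$ contains $\gam_\fp\sfK(G)$ for every $\fp\in U$, and (S5) gives $\sfS=\sfK_U$.
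\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{le:image} for the trivial subgroup says that a complex $X$ in $\sfK(G)$ is acyclic if and only if $\fm\notin\supp_GX$. So Tate resolutions identify $\StMod(kG)$ with $\sfK_U$ for $U=V_G\setminus\{\fm\}=\Proj H^{*,*}(G,k)$. This identification is $R_G$-linear and takes Tate cohomology to $H^{*,*}(G,-)$, so it preserves support, by Lemma~\ref{le:support}(ii). Now restrict the bijection of Theorem~\ref{th:kinj} to the subsets of $U$.
\end{proof}

\subsection*{Comparison with $\pi$-support}
The proof is now complete. In \cite{BIKP} support is also described by means of $\pi$-points, and we note that this description follows from the classification.

Let $K$ be an extension field of $k$, and let $A=K[t,\tau]/(t^p-\tau^2)$ with $t$ even and $\tau$ odd. This ring is a hypersurface, and $\Ext^{*,*}_A(K,K)=K[\eta]\otimes\Lambda(u)$ with $|\eta|=(1,1)$ and $|u|=(1,0)$; the class $\eta^2$ induces the periodicity. Let $\alpha\colon A\to KG_K$ be a map of augmented superalgebras of finite flat dimension, for example a $\pi$-point. It sends each element of $R_G$ to a scalar multiple of a power of $\eta^2$. The kernel $\fp(\alpha)$ of this map on $R_G$ is a prime ideal.

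\begin{corollary}
For any $kG$-module $M$, the $A$-module $\alpha^*(M_K)$ has infinite flat dimension if and only if $\fp(\alpha)\in\supp_GM$.
\end{corollary}

\begin{proof}
Set $h(M)=\Ext^{*,*}_A(K,\alpha^*(M_K))[\eta^{-2}]$. By periodicity, this vanishes exactly when $\Ext^{i,*}_A(K,\alpha^*(M_K))=0$ for large $i$. The module $\alpha^*(M_K)$ is killed by a power of $(t,\tau)$, so this means that it has finite injective dimension. As $A$ is Gorenstein, that is equivalent to finite flat dimension.

Thus $h$ is a homological functor on $\StMod(kG)$, and it preserves coproducts. Its kernel is localising, so it corresponds to a subset $U$ under Theorem~\ref{th:main}. An element $r\in R_G$ outside $\fp(\alpha)$ acts invertibly on $h(k)$, so $h(\kos kr)=0$. An element $r\in\fp(\alpha)$ acts as zero, so $h$ vanishes on $L_{\mcV(r)}k$, which is the homotopy colimit of multiplication by $r$ \cite[2.9]{BIK2}. By (S2) and (S3), $U$ contains every point of $\Proj H^{*,*}(G,k)$ other than $\fp(\alpha)$. Since $h(k)\ne0$, it is exactly the complement of $\fp(\alpha)$.
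\end{proof}

It is also proved in \cite{BIKP} that every point of $\Proj H^{*,*}(G,k)$ has the form $\fp(\alpha)$. That is a separate statement, which we neither use nor reprove.

\begin{thebibliography}{99}

\bibitem{AS}
G.~S. Avrunin and L.~L. Scott, \emph{Quillen stratification for modules}, Invent. Math. \textbf{66} (1982), 277--286.

\bibitem{Be}
D.~J. Benson, \emph{Representations and cohomology II: Cohomology of groups and modules}, Cambridge University Press, 1991.

\bibitem{BCR}
D.~J. Benson, J.~F. Carlson, and J.~Rickard, \emph{Complexity and varieties for infinitely generated modules, II}, Math. Proc. Cambridge Philos. Soc. \textbf{120} (1996), 597--615.

\bibitem{BIK1}
D.~J. Benson, S.~B. Iyengar, and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 573--619.

\bibitem{BIK2}
D.~J. Benson, S.~B. Iyengar, and H.~Krause, \emph{Stratifying triangulated categories}, J. Topol. \textbf{4} (2011), 641--666.

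\bibitem{BIK3}
D.~J. Benson, S.~B. Iyengar, and H.~Krause, \emph{Stratifying modular representations of finite groups}, Ann. of Math. (2) \textbf{174} (2011), 1643--1684.

\bibitem{BIKP18}
D.~J. Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova, \emph{Stratification for module categories of finite group schemes}, J. Amer. Math. Soc. \textbf{31} (2018), 265--302.

\bibitem{BIKPd}
D.~J. Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova, \emph{Detecting nilpotence and projectivity over finite unipotent supergroup schemes}, Selecta Math. (N.S.) \textbf{27} (2021); arXiv:1901.08273.

\bibitem{BIKPr}
D.~J. Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova, \emph{Rank varieties and $\pi$-points for elementary supergroup schemes}, Trans. Amer. Math. Soc. Ser.~B \textbf{8} (2021), 971--998.

\bibitem{BIKP}
D.~J. Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova, \emph{Stratification and duality for unipotent finite supergroup schemes}, in: Equivariant topology and derived algebra, London Math. Soc. Lecture Note Ser. \textbf{474}, 241--275; arXiv:2010.10430.

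\bibitem{BK}
D.~J. Benson and H.~Krause, \emph{Complexes of injective $kG$-modules}, Algebra Number Theory \textbf{2} (2008), 1--30.

\bibitem{BP}
D.~J. Benson and J.~Pevtsova, \emph{Representations and cohomology of a family of finite supergroup schemes}, J. Algebra \textbf{561} (2020), 84--110.

\bibitem{Bo}
N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem{Ca}
J.~F. Carlson, \emph{Cohomology and induction from elementary abelian $p$-subgroups}, Q. J. Math. \textbf{51} (2000), 169--181.

\bibitem{Dr}
C.~M. Drupieski, \emph{Cohomological finite-generation for finite supergroup schemes}, Adv. Math. \textbf{288} (2016), 1360--1432.

\bibitem{DK}
C.~M. Drupieski and J.~R. Kujawa, \emph{Graded analogues of one-parameter subgroups and applications to the cohomology of $GL_{m|n(r)}$}, Adv. Math. \textbf{348} (2019), 277--352.

\bibitem{Ev}
L.~Evens, \emph{The cohomology ring of a finite group}, Trans. Amer. Math. Soc. \textbf{101} (1961), 224--239.

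\bibitem{Kr}
H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem{Ma}
A.~Masuoka, \emph{The fundamental correspondences in super affine groups and super formal groups}, J. Pure Appl. Algebra \textbf{202} (2005), 284--312.

\bibitem{QV}
D.~Quillen and B.~B. Venkov, \emph{Cohomology of finite groups and elementary abelian subgroups}, Topology \textbf{11} (1972), 317--318.

\bibitem{Wi}
C.~Wilkerson, \emph{The cohomology algebras of finite dimensional Hopf algebras}, Trans. Amer. Math. Soc. \textbf{264} (1981), 137--150.

\end{thebibliography}

\end{document}
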